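# The middle levels theorem without trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the middle two levels of the $(2n+1)$-cube have a Hamilton cycle. We use the known cycle factor and gluing move, but grow one cycle greedily and apply the move in one direction only. This removes three steps from the simplest previous proof: classifying the cycles by plane trees, showing that the gluing sites are disjoint, and proving a connectivity statement about trees. The same procedure yields $2^{2^{(2-o(1))n}}$ Hamilton cycles, and the constant 2 multiplying $n$ is best possible.

## 1. Results and previous work

Let $M_n$ be the graph whose vertices are the bitstrings of length $2n+1$ with $n$ ones (*lower* vertices) or $n+1$ ones (*upper* vertices). Two strings are adjacent if they differ in one bit. Let $C_n=\frac1{n+1}\binom{2n}{n}$.

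**Theorem 1.** For every $n\ge1$, the graph $M_n$ has a Hamilton cycle.

**Theorem 2.** For every $n\ge 1$, the number $h_n$ of Hamilton cycles of $M_n$ satisfies
$$h_n\ \ge\ (2n+1)^{\lceil C_n/(2n)\rceil-1}\ \ge\ \tfrac14\,2^{2^{\lfloor (n+1)/4\rfloor}}.$$

**Previous work.** Theorem 1 was conjectured by Havel [5] and by Buck and Wiedemann [1]. Mütze [8] proved it, together with the bound $h_n\ge\frac14 2^{2^{\lfloor (n+1)/4\rfloor}}$. Gregor, Mütze and Nummenpalo [4] gave a twelve-page proof and noted that their construction yields the same bound. Mütze, Nummenpalo and Walczak [10] gave another proof through odd graphs. They obtained $h_n\ge 2^{2^{n-6}}$ for $n\ge6$, the best earlier bound that I know. The simplest earlier proof of Theorem 1 that I know is Mütze's "book proof" [9], which does not treat the count.

**What is borrowed.** The cycle factor in Step 1 below is the union of two lexical matchings of Kierstead and Trotter [6], described as in [7, 9]. The splice in Step 2 is the gluing 6-cycle of [4, 9], and the replacement $110\to101$ is their "pull". Rotated copies of these 6-cycles appear in [7]. Joining cycles towards a lexicographically least word is a familiar idea for de Bruijn sequences [3].

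**What is new.** The argument that these ingredients give a Hamilton cycle is new and simpler, and Section 4 compares it with [9] step by step. The first inequality in Theorem 2 is also new, to my knowledge. The proofs do not rely on any cited result.

## 2. Proof of Theorem 1

A *Dyck word* is a well-formed bracket word, with 1 as the opening bracket and 0 as the closing bracket. The letters $u,v$ denote Dyck words, possibly empty. A Dyck word of length $2n$ can be written uniquely in the form $1u0v$, and also uniquely in the form $u1v0$. Hence
$$r(1u0v)=u1v0$$
defines a permutation of these words. It deletes the first letter, turns the matching 0 into a 1, and appends a 0.

We read the bits of a vertex cyclically, but different rotations remain different vertices. Every vertex has exactly one position, its *pointer*, such that the following $2n$ bits form a Dyck word, its *word*. This is the cycle lemma [2]. To prove it, delete cyclically consecutive pairs 10 until one bit remains. That bit is a pointer. Moreover, no pointer is ever deleted, because before each deletion it is preceded by a 0 and followed by a 1.

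We underline the pointer bit, which is 0 for lower vertices and 1 for upper vertices. Strings that are compared with each other are read from the same starting position, which is arbitrary.

### Step 1. Cover the graph by cycles

Draw an arrow out of every vertex by the rules
$$\underline1\,x\ \to\ \underline0\,x,\qquad\qquad \underline0\,1u0v\ \to\ 0\,\underline1\,u1v .$$
Each arrow flips one bit, so it runs along an edge of $M_n$. The last vertex displayed has the word $u1v0=r(1u0v)$. Since $r$ is a permutation, every vertex has exactly one incoming arrow. Also,

$$\text{two consecutive arrows apply $r$ to the word and advance the pointer by one.}\tag{1}$$

In particular, two arrows never lead back to their start. So the arrows partition the vertices into cycles of $M_n$, which we call *orbits*.

The map $r$ exchanges $(10)^n$ and $1(10)^{n-1}0$. Thus four arrows preserve the word $(10)^n$ and advance the pointer by two. As $2n+1$ is odd, all lower vertices with word $(10)^n$ lie on one orbit. We start with this orbit as our cycle $H$.

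### Step 2. Grow $H$ by one orbit at a time

Call a vertex *covered* if it lies on $H$. The covered vertices will always form a union of orbits. A *link* is a pair of vertices
$$y=\underline0\,110\,c,\qquad z=\underline0\,101\,c$$
with $y$ uncovered and $z$ covered.

Suppose there is a link. Then $1c$ is a Dyck word, so $c=u0v$. The first six arrows from $y=y_0$ and the first arrow from $z$ are
$$
\begin{aligned}
y_0=\underline0110\,u0v\ &\to\ y_1=0\underline110\,u1v\ \to\ y_2=0\underline010\,u1v\\
&\to\ y_3=00\underline11\,u1v\ \to\ y_4=00\underline01\,u1v\\
&\to\ y_5=010\underline1\,u1v\ \to\ y_6=010\underline0\,u1v,\\[4pt]
z=\underline0101\,u0v\ &\to\ z'=0\underline111\,u0v .
\end{aligned}
$$
These nine vertices are distinct, and $zy_5$, $y_1y_6$ and $y_0z'$ are edges of $M_n$. *Splice* the orbit of $y$ into $H$ by replacing the edge $zz'$ with the path
$$z,\ y_5,\ y_4,\ y_3,\ y_2,\ y_1,\ y_6\to\cdots\to y_0,\ z',$$
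which follows the arrows from $y_6$ to $y_0$. Its inner vertices are exactly the vertices of the orbit of $y$, so the result is again a cycle.

We must check that $zz'$ is still an edge of $H$ when we need it. Every arrow of a covered orbit is an edge of $H$, apart from three arrows dropped in each splice: those leaving $y$, $y_5$ and $z$. The present $z$ is a lower vertex whose word begins with 10, so it cannot have played the role of $y$ or $y_5$ in an earlier splice. It cannot have played the role of $z$ either, because $z$ determines $y$, and $y$ is still uncovered. So the splice is always possible.

Keep splicing, in any order, as long as a link exists.

### Step 3. A link exists until every vertex is covered

Suppose some orbit is uncovered, and take a lower vertex on it. In its word, repeatedly replace a substring 110 by 101, leaving the pointer in place. The word remains a Dyck word and decreases lexicographically. We therefore reach the only Dyck word of length $2n$ without 110, namely $(10)^n$, and this vertex is covered. So there are vertices
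$$y=\underline0\,a\,110\,b\ \ \text{(uncovered)},\qquad z=\underline0\,a\,101\,b\ \ \text{(covered)}.$$
Among all such pairs, choose one with the string $a$ as short as possible.

Suppose $a$ is nonempty. Both words arise from the Dyck word $a1b$ by inserting a matched pair 10. Hence the 0 matching the first letter is the same letter of $a$ or $b$ in both words. By (1), two arrows lead from $y$ and $z$ to vertices
$$\underline0\,a'\,110\,b'\qquad\text{and}\qquad \underline0\,a'\,101\,b'$$
with $|a'|=|a|-1$. Arrows stay within orbits, so the first is uncovered and the second is covered. This contradicts the choice of $a$.

Thus $a$ is empty and $(y,z)$ is a link. The procedure therefore stops only when $H$ is a Hamilton cycle. ∎

## 3. Proof of Theorem 2

View a Dyck word as the pairing of the positions $1,\dots,2n$ by matching brackets. The map $r$ subtracts 1 from every position modulo $2n$: the pair $\{1,k\}$ becomes $\{k-1,2n\}$, and all other pairs move one place left. So $r^{2n}$ is the identity.

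By (1), following $4n$ arrows from a vertex preserves its word and pointer bit, and moves its pointer by $2n\equiv-1\pmod{2n+1}$. That is, it rotates the vertex by one place. Hence every orbit is closed under rotation and has at most $4n(2n+1)$ vertices. Since $M_n$ has $2(2n+1)C_n$ vertices, the number $t$ of orbits is at least $C_n/(2n)$.

Fix one run of the procedure. It uses $t-1$ links. Replace each link, independently, by any of its $2n+1$ rotations, which are distinct because their pointers differ. This gives another valid run, since the same orbits are covered at every stage.

Different choices give different Hamilton cycles. Indeed, a dropped arrow never returns, because every edge added in a splice has a newly covered end. So the vertices $y$ of the links used can be read off from the final cycle. They are the lower vertices whose word begins with 11 and whose outgoing arrow is not an edge of the cycle. They lie in different orbits, so they determine all the choices. Therefore $h_n\ge(2n+1)^{t-1}$, which proves the first inequality.

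For $n\le6$ the second inequality holds because its right side is at most 1. For $n\ge7$ we have $C_n/(2n)\ge2^{\lfloor(n+1)/4\rfloor}$. At $n=7$ this reads $429/14\ge4$, and passing from $n$ to $n+1$ multiplies the left side by $\frac{n(4n+2)}{(n+1)(n+2)}\ge2$. The second inequality follows. ∎

Since $M_n$ is $(n+1)$-regular with at most $2^{2n+1}$ vertices, we also have $h_n\le(n+1)^{2^{2n+1}}$. Together with $C_n=\Theta(4^nn^{-3/2})$, Theorem 2 gives
$$\log_2\log_2 h_n=2n+O(\log n).$$
This determines the constant in the exponent that was left open in [8]. The lower bounds in [8] and [10] give $n/4$ and $n$, respectively, in place of $2n$.

## 4. Comparison with the book proof

Both proofs define the same factor and check the same splice. The remaining work compares as follows.

| Task | Book proof [9] | Section 2 |
|---|---|---|
| Understand the orbits | Encode words as rooted trees. Use $r^{2n}=\mathrm{id}$ and a coprimality argument to identify all orbits with plane trees. | Examine only the orbit of $(10)^n$. |
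| Combine the splices | Allow one pointer position. Track shifts to show that the nine-vertex sets of all splices are pairwise disjoint. | Check that one edge is still present. |
| Reach every orbit | Fix a centre of the tree. Use re-rootings and pulls to decrease the sum of distances to it until the tree is a star. | Rewrite $110\to101$, and follow the arrows until that substring comes first. |

The savings come from the direction of growth. A splice reroutes a six-edge stretch on the side of $y$, but needs only one edge on the side of $z$. We always take $y$ in an untouched orbit, so its stretch is intact automatically. The nine-vertex sets may then overlap without harm, and splices can be allowed at every pointer position. As a result, we never need to know at which pointer positions a general word occurs on its orbit, which is what the classification by plane trees provides in [9]. Even the identity $r^{2n}=\mathrm{id}$ is needed only for the count.
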